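\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tn}{tn}

\title[Boundary estimates for constant mean curvature graphs]
{A short proof of the boundary estimates for constant mean curvature graphs in $M\times\R$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We will give a short proof of Manzano's lower bounds for the geodesic curvature of the boundary of a constant mean curvature graph in $M\times\R$, including the cases of equality. The proof rests on the structure equation of $M$, written in a frame adapted to the level curves of the graph. Compact and non-compact graphs are handled by the same argument, which needs no curvature estimates, no limits of surfaces and no classification of invariant surfaces.
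\end{abstract}

\maketitle

\section{Introduction}

\noindent A surface of constant mean curvature in the product $M\times\R$ of a Riemannian surface and a line can often be compared with the invariant examples in $\M^2(c)\times\R$, where $\M^2(c)$ is the simply connected space form whose curvature $c$ bounds that of $M$ from below. This paper deals with one such comparison, which controls the curve along which a graph meets a slice.

Let $\Omega\subset M$ be a regular domain, that is, a closed connected subsurface with smooth non-empty boundary. An \emph{$H$-graph} over $\Omega$ will be a surface $\Sigma\subset M\times\R$ of constant mean curvature $H>0$, smooth up to its boundary, which projects homeomorphically onto $\Omega$ and whose interior is transverse to $E_3=\partial_t$. We will write $h$ for its height function and $\nu=\langle N,E_3\rangle$ for its angle function, the unit normal $N$ being the one that makes $H$ positive. The Gaussian curvature $K_M$ will always satisfy
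\[c=\inf\nolimits_\Omega K_M>-4H^2 .\]
We will call $\Sigma$ \emph{capillary with angle} $\nu_0\in(-1,0]$ if $h=0$ and $\nu=\nu_0$ along $\partial\Sigma$, and $h\geq0$ and $\nu\leq0$ on $\Sigma$. The two sign conditions cost no generality in the results below (see Remark~\ref{rmk:signs} and the proof of Corollary~\ref{cor:bigraph}). The main examples, with $\nu_0=0$, are the upper halves of \emph{$H$-bigraphs}: connected embedded surfaces without boundary, formed by an $H$-graph and its mirror image in $M\times\{0\}$.

Aledo, Espinar and G\'alvez \cite{AEG} found the sharp height bound for compact $H$-graphs with boundary in a slice. In its capillary form \cite{Man}, it says that $h$ does not exceed
\begin{equation}\label{eq:alpha}
\alpha(c,H,\nu_0)=\int_{-\nu_0}^1\frac{4H}{f(t)}\,dt,\qquad\text{where } f(t)=4H^2+c(1-t^2).
\end{equation}
Ros and Rosenberg \cite[Theorem 8]{RR} showed that, if a properly embedded $H$-bigraph in $\R^3$ stays below half of this height, then the complement of its domain has convex components. Manzano \cite{Man} extended their theorem to product spaces by means of the inequality
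\begin{equation}\label{eq:main}
\kappa_g\geq\frac{(4-8m)H^2+c(1-\nu_0^2)}{4mH\sqrt{1-\nu_0^2}},
\end{equation}
where $\kappa_g$ is the geodesic curvature of $\partial\Omega$ with respect to the outer conormal. We will prove his results in the following form, for a capillary $H$-graph $\Sigma$:
\begin{itemize}
\item If $\Omega$ is compact, then \eqref{eq:main} holds with $m=1$. In $\M^2(c)\times\R$, equality at one point characterizes the spherical caps (Theorem~\ref{thm:compact}, which is \cite[Theorem 3.3 and Remark 3.4]{Man}).
\item If $h\leq m\,\alpha(c,H,\nu_0)$ for some $0<m\leq\frac12$, and either $\Omega$ is compact or $M=\M^2(c)$, then \eqref{eq:main} holds with this $m$. In $\M^2(c)\times\R$, equality at one point forces $m=\frac12$ and characterizes the caps of horizontal cylinders (Theorem~\ref{thm:main}).
\end{itemize}
The second item is the main result. It contains \cite[Theorem 4.2, Remark 4.4 and Theorem 4.5]{Man}, and it also allows $\nu_0\neq0$ in the non-compact case.

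We will use the same auxiliary function of $h$ and $\nu$ as \cite{Man}, which goes back to Payne and Philippin \cite{PP} and to \cite{AEG}, and we will deduce \eqref{eq:main} from its sign in the same way. The hard part of \cite{Man} is to find this sign when $\Omega$ is not compact. Following \cite{RR}, it is done there by translating the surface, taking a limit with the help of curvature estimates for stable surfaces, proving that the limit is invariant under a group of isometries, and going through the classification of such surfaces. The related estimates of Lian and Sicbaldi \cite{LS}, for Euclidean graphs with bounded gradient, are also obtained from limits of translations.

Our proof differs in three points. First, the equation satisfied by the auxiliary function comes from the structure equation of $M$, with no use of the Jacobi operator or of complex coordinates. Second, adding $\varepsilon h^2$ to the function makes the differential inequality uniformly strict, so the second derivative test replaces the whole limit argument. Third, in the case of equality the level curves have constant geodesic curvature, and this identifies the surface by uniqueness in the Cauchy problem.

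The tools behind these steps are known. For $M=\M^2(c)$, an expanded form of the identity in Lemma~\ref{lem:structure}.ii appears in Daniel, Domingos and Vit\'orio \cite[proof of Theorem 2.2]{DDV} as a component of the Codazzi equation. Lemma~\ref{lem:OY} is an elementary case of the Omori--Yau principle \cite{Om,Yau}, and convex functions of the height are a classical device in gradient estimates, see Korevaar \cite{Kor}. The only results we will quote in the proofs are Hopf's maximum principles and the analyticity of solutions of analytic elliptic equations.

\section{Invariant surfaces in $\M^2(c)\times\R$}\label{sec:models}

\noindent In this section we will write down the two surfaces for which equality holds; both are well known \cite{HH,Ped,Man}. Let $\tn$ be the solution of $\tn'=1+c\tn^2$ with $\tn(0)=0$. For $m=1$, let $r$ be the distance to a point of $\M^2(c)$ and, for $m=\frac12$, let $r$ be the signed distance to a geodesic. The function $\sigma(r)=2H\tn(\frac{r}{2m})$ satisfies
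\[
\sigma'=\frac{4H^2+c\sigma^2}{4mH},\qquad
\Delta_{\M^2(c)}\,r=\begin{cases}(4H^2-c\sigma^2)/(4H\sigma)&\text{if }m=1,\\ -c\sigma/(2H)&\text{if }m=\frac12.\end{cases}
\]
In both cases $\dv(\sigma\partial_r)=2H$, and $\sigma$ reaches the value $1$ because $4H^2+c>0$. Let $S_m$ be the set of points $(x,t)\in\M^2(c)\times\R$ such that
\begin{equation}\label{eq:model}
\sigma(r(x))=\sin\theta,\qquad t=m\int_0^{\cos\theta}\frac{4H}{f(y)}\,dy
\end{equation}
for some $\theta\in\R$. The profile curve has velocity $\frac{d}{d\theta}(r,t)=(\cos\theta,-\sin\theta)/\sigma'$. Thus $S_m$ is a connected, properly embedded, analytic bigraph with unit normal $N=-\sigma\partial_r-\cos\theta\,E_3$, and its mean curvature is $\frac12\dv(\sigma\partial_r)=H$.

The surface $S_1$ is the rotational \emph{sphere}, and $S_{1/2}$ is the horizontal \emph{cylinder}. The latter is a rotational torus if $c>0$, a round cylinder if $c=0$, and is invariant under hyperbolic translations if $c<0$.

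The \emph{cap} $S_m(\nu_0)$ will be the part of $S_m$ where $\nu\leq\nu_0$, translated vertically so that its boundary has height zero. It is a capillary $H$-graph and, by \eqref{eq:model}, it satisfies
\begin{equation}\label{eq:cap}
h=m\int_{-\nu_0}^{-\nu}\frac{4H}{f(t)}\,dt.
\end{equation}
In particular, its maximum height is $m\,\alpha(c,H,\nu_0)$.

\section{Boundary curvature estimates for compact graphs}

\noindent Let $\Sigma$ be a capillary $H$-graph with angle $\nu_0$ and shape operator $A$. Compactness will not be used before Theorem~\ref{thm:compact}. We will write
\[w=-\nu,\qquad s=\sqrt{1-w^2},\qquad f=f(w)=4H^2+cs^2>0,\]
so that $w>0$ in the interior of $\Sigma$. Differentiating the parallel field $E_3=\nabla h-wN$ gives
\begin{equation}\label{eq:basic}
\Delta h=-2Hw,\qquad\nabla w=A\nabla h,
\end{equation}
and clearly $|\nabla h|=s$. The open set $\Sigma^*=\{s>0\}$ contains $\partial\Sigma$, and it is dense because $H>0$. On $\Sigma^*$ we have
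\[N=s\,e-wE_3,\qquad T:=\nabla h/s=w\,e+sE_3,\]
where $e$ is the horizontal unit vector along which the graph ascends most steeply. Let $\kappa$ be the geodesic curvature of the level curves of $h$, computed in their slices with respect to $-e$. Since $h\geq0$ vanishes on $\partial\Sigma$, the vector $T$ is the inner conormal of $\Sigma$ there, and $-e$ is the outer conormal of $\Omega$. Hence $\kappa=\kappa_g$ along $\partial\Sigma$.

\begin{lemma}\label{lem:structure}
The following identities hold on $\Sigma^*$.
\begin{itemize}
\item[i)] $s\kappa=\langle AT,T\rangle-2H$.
\item[ii)] The vector field $W=(2H\nabla h-\nabla w)/s^2$ satisfies $\dv W=K_Mw$.
\end{itemize}
\end{lemma}

\begin{proof}
By continuity, we can work near an interior point, where we identify $\Sigma$ with $\Omega$ by projection. Complete $e$ to an orthonormal frame $(e,\tau)$ of $M$. Then $(T,\tau)$ is an orthonormal frame of $\Sigma$, with $\tau$ tangent to the level curves, and the corresponding area forms are related by $dA_M=w\,dA_\Sigma$. The connection form $\omega(X)=\langle\overline\nabla_Xe,\tau\rangle$ satisfies $\omega(\tau)=\kappa$ and the structure equation $d\omega=-K_M\,dA_M$.

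The $\tau$-component of the derivative of $N=se-wE_3$ is $s\,\omega(X)=-\langle AX,\tau\rangle$. As $A$ has trace $2H$, this gives
\[s\,\omega(\tau)=\langle AT,T\rangle-2H,\qquad s\,\omega(T)=-\langle AT,\tau\rangle.\]
The first equality is i). By \eqref{eq:basic}, $sW=2HT-AT$, so $W=-\omega(\tau)T+\omega(T)\tau$. In other words, $\iota_WdA_\Sigma=-\omega$, and the exterior derivative of this equality is ii).
\end{proof}

For each $m>0$, we will consider the function
\[P_m=\frac{h}{2m}-G(w),\qquad\text{where } G(w)=\int_{-\nu_0}^w\frac{2H}{f(t)}\,dt.\]
It vanishes along $\partial\Sigma$ and, by \eqref{eq:cap}, it vanishes identically on $S_m(\nu_0)$ for $m\in\{\frac12,1\}$. Since $T(h)=s$ and $T(w)=s\langle AT,T\rangle$, Lemma~\ref{lem:structure}.i yields
\begin{equation}\label{eq:conormal}
T(P_m)=\frac{2Hs^2}{f}\left(\frac{(4-8m)H^2+cs^2}{4mHs}-\kappa\right)\quad\text{on }\Sigma^*.
\end{equation}
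Therefore, \emph{if $P_m\leq0$ on $\Sigma$, then \eqref{eq:main} holds, with equality exactly at the boundary points where $T(P_m)=0$.} To study the sign of $P_m$, it will be useful to allow any function of the height in place of $h/(2m)$.

\begin{lemma}\label{lem:equation}
Let $\varphi$ be a smooth function and $P=\varphi(h)-G(w)$. Then, on $\Sigma^*$,
\begin{multline}\label{eq:P}
\Delta P+\frac{4Hw}{s^2}\big\langle(2\varphi'-1)\nabla h-\nabla P,\nabla P\big\rangle\\
=\varphi''s^2+2Hw\left((\varphi'-1)(2\varphi'-1)+\frac{s^2}{f}(K_M-c)\right).
\end{multline}
\end{lemma}

\begin{proof}
Let $Z=\nabla(h-G(w))$. Since $(f/s^2)Z=2HW+c\nabla h$, Lemma~\ref{lem:structure}.ii and \eqref{eq:basic} give
\[\dv\Big(\frac{f}{s^2}Z\Big)=2Hw(K_M-c).\]
Moreover, $\nabla\log(f/s^2)=\frac{4Hw}{s^2}\nabla(G(w))$ and $\nabla(G(w))=\varphi'\nabla h-\nabla P$, so
\[\dv Z+\frac{4Hw}{s^2}\langle\varphi'\nabla h-\nabla P,Z\rangle=2Hw\,\frac{s^2}{f}(K_M-c).\]
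It remains to substitute $Z=\nabla P-(\varphi'-1)\nabla h$, whose divergence is $\Delta P-\varphi''s^2+2Hw(\varphi'-1)$.
\end{proof}

For the cases of equality we will use Hopf's principle \cite[Lemma 3.4 and Theorem 3.5]{GT}: if $v\leq0$ satisfies $\Delta v+\langle X,\nabla v\rangle\geq0$ on a connected surface with smooth boundary, with $X$ bounded, and both $v$ and its conormal derivative vanish at a boundary point, then $v\equiv0$. The next lemma will then identify the surface.

\begin{lemma}\label{lem:rigidity}
Let $M=\M^2(c)$ and $m\in\{\frac12,1\}$. If $P_m$ vanishes on a non-empty open subset of $\Sigma$, then $\Sigma=S_m(\nu_0)$ up to an isometry of $\M^2(c)$.
\end{lemma}

\begin{proof}
Take an arc $\beta$ of a level curve in that open set, with $0<w<1$. As $P_m=0$, the function $w$ is constant on $\beta$, and $S_m(\nu_0)$ has a level curve with the same values of $h$ and $w$. By \eqref{eq:conormal}, applied to both surfaces, the two curves have the same constant curvature $\kappa$. So, after an isometry of $\M^2(c)$, the cap contains $\beta$ and has the same vector $e$, hence the same normal $N$, as $\Sigma$ along $\beta$.

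Let $S$ be the copy of $S_m$ which extends the cap. Near $\beta$, the surfaces $\Sigma$ and $S$ are graphs of solutions of one analytic elliptic equation, so they are analytic \cite{Mor}. They have the same Cauchy data along $\beta$, from which the equation determines all higher derivatives. Thus they agree near $\beta$, and $\Sigma\subset S$ by analytic continuation. Since $\partial\Sigma$ lies at height zero, $\Sigma\cap\{t>0\}$ is open and closed in the connected set $S\cap\{t>0\}$, and the lemma follows.
\end{proof}

\begin{theorem}\label{thm:compact}
Let $\Sigma$ be a capillary $H$-graph with angle $\nu_0$ over a compact domain $\Omega$. Then \eqref{eq:main} holds with $m=1$. If equality holds at some point, then $K_M=c$ in $\Omega$ and the Abresch--Rosenberg differential of $\Sigma$ vanishes; if in addition $M=\M^2(c)$, then $\Sigma$ is the spherical cap $S_1(\nu_0)$.
\end{theorem}

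\begin{proof}
For $\varphi(h)=h/2$, equation \eqref{eq:P} reads
\[\Delta P_1=\frac{4Hw}{s^2}|\nabla P_1|^2+\frac{2Hws^2}{f}(K_M-c).\]
As $\Sigma^*$ is dense, $P_1$ is subharmonic on $\Sigma$. Hence $P_1\leq0$, which gives the estimate.

In the case of equality, $P_1\equiv0$ by Hopf's principle, so $K_M=c$ by the same equation. From $\nabla P_1=0$ we get $AT=\frac{f}{4H}T$, so the principal curvatures in the directions $T$ and $\tau$ differ by $\frac{f}{2H}-2H=\frac{cs^2}{2H}$. This means that $2H\langle A\,\cdot,\cdot\rangle-c\,dh^2$ is a multiple of the metric, so its $(2,0)$-part, which is the Abresch--Rosenberg differential, is zero. The last assertion follows from Lemma~\ref{lem:rigidity}.
\end{proof}

\begin{remark}\label{rmk:signs}
Any compact $H$-graph with $h=0$ and $\nu=\nu_0\in(-1,0]$ along its boundary is capillary, possibly after a reflection in the slice. Indeed, $\nu$ does not change sign, so $\nu\leq0$ if $\nu_0<0$, and the reflection achieves this if $\nu_0=0$. Then $\Delta h=2H\nu\leq0$ gives $h\geq0$. In particular, Theorem~\ref{thm:compact} applies to compact $H$-bigraphs.
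\end{remark}

\section{Boundary curvature estimates under a height restriction}

\noindent In this section we will prove the main result. If $\Omega$ is compact or $M=\M^2(c)$, then
\begin{equation}\label{eq:rho}
\begin{gathered}
\text{there is a smooth proper function }\rho:\Omega\to[0,\infty)\\
\text{with bounded gradient and bounded Hessian.}
\end{gathered}
\end{equation}
In the compact case, which includes $M=\M^2(c)$ with $c>0$, take $\rho=0$. Otherwise, let $d$ be the distance to a point, and take $\rho=\sqrt{1+d^2}$ if $c=0$ and $\rho=\log\cosh(\sqrt{-c}\,d)$ if $c<0$.

\begin{lemma}\label{lem:OY}
Let $\Sigma$ be any $H$-graph over a domain satisfying \eqref{eq:rho}, and let $F\in C^\infty(\Sigma)$ be such that $\sup_{\partial\Sigma}F<\sup_\Sigma F<\infty$. Then there are points $p_n\in\Sigma$ with
\[F(p_n)\to\sup\nolimits_\Sigma F,\qquad|\nabla F|(p_n)\to0,\qquad\limsup\Delta F(p_n)\leq0.\]
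\end{lemma}

\begin{proof}
Extend $\rho$ to $\Omega\times\R$ independently of $t$. Its restriction to $\Sigma$ is proper, and both $|\nabla\rho|$ and $\Delta\rho=\operatorname{tr}_\Sigma\overline\nabla{}^2\rho+2H\langle N,\overline\nabla\rho\rangle$ are bounded. Let $p_n$ be a point where $F-\rho/n$ attains its maximum. For every $q\in\Sigma$ we have $F(p_n)\geq F(q)-\rho(q)/n$, so $F(p_n)\to\sup F$. Hence $p_n$ is an interior point for large $n$, and there $\nabla F=\nabla\rho/n$ and $\Delta F\leq\Delta\rho/n$.
\end{proof}

Applying this lemma to $P_m$ itself would not be enough. For $P=P_m$, the right-hand side of \eqref{eq:P} vanishes when $m=\frac12$ and $K_M=c$, and in any case it carries the factor $w$, which may tend to zero. The term $\varphi''s^2$ removes both difficulties.

\begin{theorem}\label{thm:main}
Let $\Sigma$ be a capillary $H$-graph with angle $\nu_0$ over $\Omega\subset M$, where either $\Omega$ is compact or $M=\M^2(c)$. If $h\leq m\,\alpha(c,H,\nu_0)$ for some $0<m\leq\frac12$, then
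\[\kappa_g\geq\frac{(4-8m)H^2+c(1-\nu_0^2)}{4mH\sqrt{1-\nu_0^2}}\quad\text{along }\partial\Omega.\]
If equality holds at some point, then $m=\frac12$ and $K_M=c$ in a neighborhood of that point in $\Omega$. For $M=\M^2(c)$, equality holds at some point if and only if $m=\frac12$ and $\Sigma$ is the cylindrical cap $S_{1/2}(\nu_0)$.
\end{theorem}

\begin{proof}
By \eqref{eq:alpha}, the hypothesis on the height says that $h/(2m)\leq G(1)$, that is,
\begin{equation}\label{eq:height}
P_m\leq G(1)-G(w).
\end{equation}
Suppose that $\mu=\sup_\Sigma P_m$, which is finite, is positive. Choose $\varepsilon>0$ such that $\varepsilon h^2\leq\mu/2$ on $\Sigma$, and let $P=P_m+\varepsilon h^2$. It corresponds to $\varphi(h)=h/(2m)+\varepsilon h^2$, so $\varphi'(h)$ is bounded, $\varphi'(h)\geq1$ and $\varphi''=2\varepsilon$. Thus \eqref{eq:P} gives
\begin{equation}\label{eq:strict}
\Delta P+\frac{4Hw}{s^2}\big\langle(2\varphi'-1)\nabla h-\nabla P,\nabla P\big\rangle\geq2\varepsilon s^2\quad\text{on }\Sigma^*.
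\end{equation}
Since $P=0$ on $\partial\Sigma$ and $\sup P\geq\mu$, we can take the points $p_n$ given by Lemma~\ref{lem:OY} for $F=P$. They satisfy $\liminf P_m(p_n)\geq\mu/2$. By \eqref{eq:height}, $w(p_n)$ stays away from $1$, so $\liminf s(p_n)>0$. Along this sequence, the upper limit of the left-hand side of \eqref{eq:strict} is therefore at most $0$, while the lower limit of the right-hand side is positive. This contradiction shows that $P_m\leq0$, and the estimate follows from \eqref{eq:conormal}.

Assume now that equality holds at $p\in\partial\Sigma$, so $P_m$ and $T(P_m)$ vanish at $p$. In a small half-disk around $p$, equation \eqref{eq:P} with $\varphi(h)=h/(2m)$ gives $\Delta P_m+\langle X,\nabla P_m\rangle\geq0$ for a bounded vector field $X$. By Hopf's principle, $P_m$ vanishes in the half-disk, and then so do the two non-negative terms in the bracket on the right-hand side of \eqref{eq:P}. Hence $m=\frac12$ and $K_M=c$ there. If $M=\M^2(c)$, then $\Sigma=S_{1/2}(\nu_0)$ by Lemma~\ref{lem:rigidity}. Conversely, $P_{1/2}\equiv0$ on this cap, so equality holds along its whole boundary.
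\end{proof}

We finally state the case of bigraphs, which is \cite[Theorem 4.5]{Man}.

\begin{corollary}\label{cor:bigraph}
Consider a properly embedded $H$-bigraph over $\Omega\subset\M^2(c)$, with $4H^2+c>0$, such that $|h|\leq m\,\alpha(c,H,0)$ for some $0<m\leq\frac12$. Then
\[\kappa_g\geq\frac{(4-8m)H^2+c}{4mH}.\]
Equality holds at some point if and only if $m=\frac12$ and the bigraph is $S_{1/2}$, that is, a rotational torus for $c>0$, a round cylinder for $c=0$, or a cylinder invariant under hyperbolic translations for $c<0$.
\end{corollary}

\begin{proof}
The upper half $\Sigma$ is proper and has bounded height, so it is an $H$-graph over a closed domain. It satisfies $h\geq0$, and $\nu=0$ along $\partial\Sigma$ by symmetry. Lemma~\ref{lem:OY} for $F=h$ gives points with $|\nu(p_n)|\to1$ and $\limsup2H\nu(p_n)\leq0$. As $\nu$ does not change sign, $\nu\leq0$. So $\Sigma$ is capillary with angle $0$, and Theorem~\ref{thm:main} applies.
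\end{proof}

\begin{remark}
The proof of the estimate in Theorem~\ref{thm:main} uses no isometries of $M$, so it is valid over any domain satisfying \eqref{eq:rho}. Also, the proofs of both theorems only need $P_m\leq0$ along $\partial\Sigma$ and $P_m=0$ at the point considered. Hence, if the condition $\nu=\nu_0$ along $\partial\Sigma$ is relaxed to $-1<\nu\leq\nu_0$, their conclusions still hold at the boundary points where $\nu=\nu_0$.
\end{remark}

\end{document}
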